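\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\title[Fixed points of the diagonal]{Fixed points of the diagonal and decomposability of involutive solutions to the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite involutive solution whose diagonal is a single cycle with at least one fixed point is decomposable, apart from one solution of size four. We also show that the diagonal of an indecomposable solution of size $n>1$ moves at least $(4n/\pi^2)^{1/3}$ points, and we construct indecomposable solutions of size $n=4^k$ whose diagonal moves only $\sqrt n$ points. This answers two questions of Ram\'irez and Vendramin and refutes their suggestion that more than $n/2$ fixed points force decomposability.
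\end{abstract}

\maketitle

\section{Introduction}

The study of set-theoretic solutions to the Yang--Baxter equation was proposed by Drinfeld~\cite{Dr}. For involutive non-degenerate solutions, its foundations were laid by Etingof, Schedler and Soloviev~\cite{ESS} and by Gateva-Ivanova and Van den Bergh~\cite{GV}. A finite solution of this kind splits into the orbits of its permutation group, so one would like to recognize the \emph{indecomposable} solutions, those with only one orbit.

A useful invariant for this purpose is the \emph{diagonal} $T$, a permutation of the underlying set. Rump~\cite{R1} proved a conjecture of Gateva-Ivanova by showing that a solution of size $n>1$ with $T=\id$ is decomposable. Ram\'irez and Vendramin~\cite{RV} reached the same conclusion when $T$ is an $(n-1)$-cycle, an $(n-2)$-cycle with $n$ odd, or an $(n-3)$-cycle with $3\nmid n$. They asked how many fixed points of $T$ force decomposability, and suggested on computational evidence that more than $n/2$ would suffice. They also asked for the indecomposable solutions whose diagonal is a transposition or a $3$-cycle; see~\cite[Questions 3.17--3.19]{RV}.

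Camp-Mora and Sastriques~\cite{CMS} then proved decomposability whenever the order of $T$ is coprime to $n$. Lebed, Ram\'irez and Vendramin~\cite{LRV} reproved this by cabling and found further arithmetic criteria. Dietzel~\cite{D} studied solutions of prime-power size $n$ whose diagonal is an $n$-cycle. The work closest to ours is that of Castelli and Kanrar~\cite{CK} on diagonals that are cycles of prime length. They settle the questions on transpositions and $3$-cycles when the permutation group is nilpotent or the size is a prime power.

Here we treat cycles of every length, with no hypothesis on the group or on the size. We also show that the number of points which the diagonal of an indecomposable solution must move lies between two powers of $n$, both far below $n/2$. Our tools are the Sylow structure of the permutation brace and some ideas from the theory of Boolean functions.

\medskip
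Section~\ref{preliminaries} fixes the notation, and Section~\ref{theorems} contains the results. Theorem~\ref{thm:few} states that for an indecomposable solution of size $n>1$ there is a prime $p\mid n$ such that at least $(4n/\pi^2)^{1/3}$ points lie on cycles of $T$ of length divisible by $p$. The theorem of~\cite{CMS} amounts to the existence of one such cycle. Theorem~\ref{thm:cycle} states that exactly one indecomposable solution has a diagonal which is a $k$-cycle with $2\leq k<n$. Theorem~\ref{thm:examples} provides indecomposable solutions whose diagonal fixes $n-\sqrt n$ points. The gap between the exponents $1/3$ and $1/2$ remains open, and we end with a question about it.

\section{Preliminaries}
\label{preliminaries}

All sets underlying solutions are finite. A \emph{cycle set} is a non-empty set $X$ with an operation $\cdot$ such that each map $\varphi_x\colon y\mapsto x\cdot y$ is bijective and
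\begin{equation}
\label{eq:cs}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)
\end{equation}
for all $x,y,z\in X$. By~\cite[Propositions 1 and 2, Theorem 2]{R1}, finite cycle sets correspond bijectively to finite involutive non-degenerate solutions, and the \emph{diagonal} $T\colon x\mapsto x\cdot x$ is bijective. We work with cycle sets throughout. The \emph{permutation group} of $X$ is $G=\langle\varphi_x:x\in X\rangle$, and $X$ is \emph{indecomposable} if $G$ is transitive on $X$.

\begin{thm}[Etingof--Schedler--Soloviev, Rump]
The group $G$ is solvable. There are a finite abelian group $M$ on which $G$ acts by automorphisms, a $G$-equivariant map $X\to M$, $x\mapsto[x]$, whose image generates $M$, and a bijection $M\to G$, $a\mapsto\varphi_a$, such that $\varphi_{[x]}=\varphi_x$ and
\begin{equation}
\label{eq:sum}
\varphi_{a+b}=\varphi_{a\cdot b}\,\varphi_a
\end{equation}
for all $a,b\in M$, where $a\cdot b=\varphi_a(b)$.
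\end{thm}

\begin{proof}
See~\cite[Theorem 2.15]{ESS} and~\cite{R2,CJO}. Here $M$ is the additive group of the left brace $G$ with its $\lambda$-action, $[x]=\varphi_x^{-1}$, and $\varphi_a=a^{-1}$.
\end{proof}

We write $x$ for $[x]$, and $a\cdot x=\varphi_a(x)$ for $a\in M$ and $x\in X$. The next formulas are known, see~\cite[Lemma 3.8]{RV} and~\cite{LRV}.

\begin{lem}
Let $x,z\in X$, $a\in M$ and $j\geq0$. Then $(jx)\cdot x=T^j(x)$. If $T(z)=z$, then $\varphi_{jz}=\varphi_z^j$ and
\begin{equation}
\label{eq:fixed}
T^j(a\cdot z)=\varphi_z^j(a)\cdot z.
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow by induction from $\varphi_{(j+1)x}=\varphi_{(jx)\cdot x}\varphi_{jx}$. Expanding $(a+jz)\cdot z$ in two ways by~\eqref{eq:sum} gives $(j(a\cdot z))\cdot(a\cdot z)=((jz)\cdot a)\cdot z$, which is~\eqref{eq:fixed}.
\end{proof}

Let $p$ be a prime. We write $M=M_p\oplus M_{p'}$ and $a=a_p+a_{p'}$ for the decomposition into $p$-part and $p'$-part. Both summands are $G$-invariant. By~\eqref{eq:sum}, the sets
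\[
P=\{\varphi_a:a\in M_p\},\qquad Q=\{\varphi_a:a\in M_{p'}\}
\]
are subgroups of $G$, generated by the $\varphi_{x_p}$ and by the $\varphi_{x_{p'}}$ with $x\in X$, respectively. They are a Sylow $p$-subgroup and a Hall $p'$-subgroup. Hence every normal subgroup $K$ of $G$ satisfies $K=(K\cap P)(K\cap Q)$.

We have $x_p=ex$ for any $e>0$ with $e\equiv1\bmod|M_p|$ and $e\equiv0\bmod|M_{p'}|$. Since $T^{|M|}=\id$, the permutation $T_p=T^e$ is the $p$-part of $T$. It satisfies $T_p^j(x)=(jx_p)\cdot x$, and its order divides $|M_p|$. Let $m_p$ be the number of points moved by $T_p$. These are the points on cycles of $T$ of length divisible by $p$. Finally, $n_{p'}$ is the largest divisor of $n$ coprime to $p$.

\section{Decomposition theorems}
\label{theorems}

We begin with a lemma that allows us to dispense with nilpotency.

\begin{lem}
\label{lem:coprime}
Let $K$ be a normal subgroup of $G$. If $g\in K\cap Q$ and $a\in M_p$, or if $g\in K\cap P$ and $a\in M_{p'}$, then $\varphi_{g(a)}\varphi_a^{-1}\in K$.
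\end{lem}

\begin{proof}
Write $g=\varphi_b$. By~\eqref{eq:sum}, $\varphi_{g(a)}g=\varphi_{a\cdot b}\varphi_a$. Thus $\varphi_{g(a)}\varphi_a^{-1}$ and $\varphi_{a\cdot b}$ have the same image in $G/K$. One of them lies in $P$ and the other in $Q$, so this image is trivial.
\end{proof}

Let $X$ be an indecomposable cycle set of size $n>1$. We fix the following data. Let $N$ be maximal among the intransitive normal subgroups of $G$, and let $V$ be the set of $N$-orbits. Bars denote images in $\overline G=G/N$. By maximality, $\overline G$ acts faithfully on $V$ and all its non-trivial normal subgroups are transitive. Let $E$ be a minimal normal subgroup of $\overline G$. It is an abelian $p$-group for some prime $p$, so it is regular on $V$ and $p\mid n$. From now on $P$ and $Q$ refer to this prime. Since $E\leq\overline P$, the group
\[
\Gamma=PN=P(N\cap Q)
\]
is transitive on $X$.

The stabilizer in $\overline P$ of a point $v\in V$ is a proper subgroup of a $p$-group. It therefore lies in the kernel of an epimorphism $\eta\colon\overline P\to\Z/p$. Put $\chi(a)=\eta(\overline\varphi_a)$ for $a\in M_p$, and put $c(x)=\eta(g)$ whenever $g\in\overline P$ and $x\in g(v)$. Then $\chi\neq0$, the map $c\colon X\to\Z/p$ is constant on $N$-orbits, and
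\begin{equation}
\label{eq:chi}
c(a\cdot x)=c(x)+\chi(a),\qquad \chi(a+b)=\chi(a)+\chi(a\cdot b)
\end{equation}
for $a,b\in M_p$ and $x\in X$. The fibres of $c$ replace the system of $p$ blocks used in~\cite{CK} for nilpotent $G$. By Lemma~\ref{lem:coprime},
\begin{equation}
\label{eq:invariant}
\chi(g(a))=\chi(a)\qquad\text{for all }g\in N\cap Q\text{ and }a\in M_p.
\end{equation}
Let
\[
S=\{x\in X:\chi(jx_p)\neq0\text{ for some }j\}.
\]
As $\chi(jx_p)=c(T_p^j(x))-c(x)$, the set $S$ is the union of the cycles of $T_p$ on which $c$ is not constant. In particular $|S|\leq m_p$.

\begin{lem}
\label{lem:S}
The set $S$ is invariant under $N\cap Q$ and meets every $P$-orbit. Its size is a positive multiple of $p\,n_{p'}$.
\end{lem}

\begin{proof}
If $S$ were empty, then~\eqref{eq:chi} would give $\chi(a+x_p)=\chi(a)$ for all $a$ and $x$, and so $\chi=0$. Invariance follows from~\eqref{eq:invariant}. Since $P(N\cap Q)$ is transitive, $S$ meets every $P$-orbit. The orbits of the Hall $p'$-subgroup $N\cap Q$ of the transitive group $\Gamma$ have size divisible by $n_{p'}$, so $n_{p'}$ divides $|S|$. Finally, $p$ divides $|S|$ because $S$ is a union of non-trivial cycles of $T_p$.
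\end{proof}

The next lemma is the bound of Anshu, Ben-David and Kundu~\cite{ABK} on fractional block sensitivity, which refines an argument of Nisan and Szegedy~\cite{NS}. We need it over an arbitrary alphabet, so we adapt their proof.

\begin{lem}
\label{lem:Markov}
Let $h\colon(\Z/d)^X\to\{0,1\}$ be a sum of functions, each depending on at most $m$ coordinates, and assume that $h(0)=1$. Let $w_1,\dots,w_L$ be zeros of $h$, not necessarily distinct. If each coordinate is non-zero in at most $\kappa$ of them, where $\kappa$ is a positive integer, then $L/\kappa\leq\pi^2m^2/4$.
\end{lem}

\begin{proof}
Let $\nu=\lceil\pi\sqrt\kappa/2\rceil$ and $s=\sin^2(\pi/(2\nu))\leq1/\kappa$. Put
\[
u(t)=\tfrac12\bigl(1-C_\nu(1-2st)\bigr),
\]
where $C_\nu$ is the Chebyshev polynomial with $C_\nu(\cos\theta)=\cos\nu\theta$. Then $u(0)=0$, $u(1)=1$, and $0\leq u\leq1$ on $[0,\kappa]$. Write $u(t)=t\,u_1(t)$ with $u_1$ a polynomial.

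For $y\in\{0,1\}^L$ we define a random $w\in(\Z/d)^X$ with independent coordinates. Let $J_x=\{i:w_i(x)\neq0\}$ and $t_x=\sum_{i\in J_x}y_i$. The coordinate $w(x)$ is copied from $w_i$ with probability $y_iu_1(t_x)$ for each $i\in J_x$, and is $0$ with the remaining probability $1-u(t_x)$. These probabilities are polynomials in $y$ of degree at most $\nu$. Hence the expectation $H(y)\in[0,1]$ of $h(w)$ is a polynomial of degree at most $\nu m$. If $y=0$, then $w=0$ and $H(y)=1$. If $y$ is the $i$-th unit vector, then $w=w_i$ and $H(y)=0$.

Let $q(\theta)$ be the expectation of $H(y)$ when the $y_i$ are independent and equal to $1$ with probability $\theta$. Then $q$ is a polynomial of degree at most $\nu m$, it maps $[0,1]$ into $[0,1]$, and $q'(0)=-L$. For such a polynomial, Markov's inequality states that $|q'|\leq(\deg q)^2$ on $[0,1]$. Therefore $L\leq\lceil\pi\sqrt\kappa/2\rceil^2m^2$. Repeating every $w_i$ exactly $R$ times replaces $(L,\kappa)$ by $(RL,R\kappa)$, and the claim follows as $R\to\infty$.
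\end{proof}

We can now bound the size of an indecomposable cycle set in terms of the points moved by its diagonal.

\begin{thm}
\label{thm:few}
Let $X$ be an indecomposable cycle set of size $n>1$. There is a prime $p\mid n$ such that
\[
m_p\geq(4n/\pi^2)^{1/3}\qquad\text{and}\qquad m_p\geq p\,n_{p'}.
\]
\end{thm}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:S}. For the first, let $d=|M_p|$ and $W=(\Z/d)^X$, with standard basis $(\varepsilon_x)_{x\in X}$. The group $G$ permutes the coordinates of $W$, and $w\mapsto\widehat w=\sum_xw(x)x_p$ is a $G$-equivariant epimorphism $W\to M_p$. Let $\omega$ be a primitive complex $p$-th root of unity. For $t\in\Z/p$ put $f_t(w)=\omega^{t\chi(\widehat w)}$. By~\eqref{eq:chi},
\begin{equation}
\label{eq:f}
f_t(w+w')=f_t(w)\,f_t(\varphi_{\widehat w}(w')).
\end{equation}

Consider the operator on complex functions on $W$ given by
\[
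(\Delta f)(w)=\sum_{x\in X}\Bigl(f(w)-\frac1d\sum_{j\in\Z/d}f(w+j\varepsilon_x)\Bigr).
\]
A character $\xi$ of $W$ is an eigenvector of $\Delta$ with eigenvalue $|\supp\xi|$, where $\supp\xi=\{x:\xi(\varepsilon_x)\neq1\}$. By~\eqref{eq:f}, $\Delta f_t=D_tf_t$ with
\[
D_t=\sum_{x\in X}\Bigl(1-\frac1d\sum_{j\in\Z/d}\omega^{t(c(T_p^j(x))-c(x))}\Bigr)
=\sum_C\Bigl(|C|-\frac1{|C|}\Bigl|\sum_{x\in C}\omega^{tc(x)}\Bigr|^2\Bigr),
\]
where $C$ runs over the orbits of $T_p$. Orbits outside $S$ contribute zero, so $D_t\leq|S|$. Every character in the Fourier expansion of $f_t$ has support of size exactly $D_t$. Consequently $h=\frac1p\sum_tf_t$, the indicator function of $\{w:\chi(\widehat w)=0\}$, is a sum of functions of at most $|S|$ coordinates each.

Let $\mathcal A$ be the family of supports of the characters occurring in $f_1$. Its members have size $D=D_1$, and $D\geq1$ because $f_1$ is not constant. A translate of $f_1$ involves the same characters as $f_1$, so~\eqref{eq:f} shows that $\mathcal A$ is $P$-invariant. By~\eqref{eq:invariant} it is also invariant under $N\cap Q$, and hence under $\Gamma$.

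Let $A=\supp\xi$, where $\xi$ occurs in $f_1$. If a character occurring in $f_1$ agrees with $\xi$ on the subgroup $(\Z/d)^A$, then its support contains $A$ and has size $D$, so it equals $\xi$. The restriction of $f_1$ to $(\Z/d)^A$ thus has a non-zero coefficient at a non-trivial character, and is not constant. Hence $h$ has a zero $w_A$ supported on $A$.

Fix $A\in\mathcal A$ and apply Lemma~\ref{lem:Markov} to the vectors $w_{\gamma(A)}$, $\gamma\in\Gamma$. Since $\Gamma$ is transitive, each point of $X$ lies in $\gamma(A)$ for exactly $\kappa=|\Gamma|D/n$ elements $\gamma$. We obtain $n/D\leq\pi^2|S|^2/4$, and $D\leq|S|\leq m_p$ finishes the proof.
\end{proof}

\begin{cor}
\label{cor:few}
A cycle set of size $n>1$ whose diagonal moves fewer than $(4n/\pi^2)^{1/3}$ points is decomposable. For each $m$ there are, up to isomorphism, only finitely many indecomposable cycle sets whose diagonal moves at most $m$ points.\qed
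\end{cor}

We turn to diagonals that are single cycles. One indecomposable example with fixed points is known, see~\cite[Example 3.14]{RV}. We need it in coordinates.

\begin{exa}
\label{exa:four}
Let $Z_1=\Z/2\times\Z/2$ with
\[
(a,s)\cdot(b,t)=(b+s,\;t+a+b).
\]
For $x=(a,s)$ and $x'=(a',s')$ we have
\[
\varphi_{x\cdot x'}\varphi_x(b,t)=(b+s+s'+a+a',\;t+a+a'),
\]
which is symmetric in $x$ and $x'$. So $Z_1$ is a cycle set. It is indecomposable because $(1,0)\cdot(0,0)=(0,1)$ and $(0,1)\cdot(0,t)=(1,t)$. Its diagonal $(a,s)\mapsto(a+s,s)$ is a transposition.
\end{exa}

The general case will be reduced to the following situation.

\begin{lem}
\label{lem:two}
Let $X$ be an indecomposable cycle set of size $n$ whose diagonal is a $k$-cycle with $2\leq k<n$. Let $\delta\colon X\to\Z/2$ be the indicator function of the set $U$ of points moved by $T$. Assume that some map $c\colon X\to\Z/2$ satisfies $c(x\cdot y)=c(y)+\delta(x)$ for all $x,y\in X$. Then $k=2\ell$ and $n=4\ell$ with $\ell$ odd. If $\ell=1$, then $X\cong Z_1$.
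\end{lem}

\begin{proof}
Let $F=X\setminus U$, $X_t=c^{-1}(t)$ and $U_t=U\cap X_t$. The diagonal exchanges $U_0$ and $U_1$, so both have size $\ell=k/2$. Applying $c$ to~\eqref{eq:cs} gives
\[
\delta(x\cdot y)+\delta(y)=\delta(y\cdot x)+\delta(x).
\]
We therefore obtain an undirected graph on $X$ by joining $x$ and $y$ when $\delta(x\cdot y)\neq\delta(y)$. Let $A_t$ be the set of non-isolated vertices in $F\cap X_t$, and let $B_t=U_t\cup A_t$.

\smallskip
\emph{Claim 1. If $z\in F$ has a neighbour in $X_t$, then its neighbours in $X_t$ form a $k$-cycle of $\varphi_z$. This cycle contains $U_t$, alternates between $U$ and $F$, and is mapped bijectively onto $U$ by $x\mapsto x\cdot z$.}

Let $x\in X_t$ be a neighbour of $z$, and put $x_j=\varphi_z^j(x)\in X_t$. By~\eqref{eq:fixed}, $x_j\cdot z=T^j(x\cdot z)\in U$. So all $x_j$ are neighbours of $z$, and the length of their cycle is a multiple of $k$. By symmetry of the graph, $\delta(x_{j+1})\neq\delta(x_j)$. Half of the cycle thus lies in $U_t$. Hence the cycle has length $k$ and contains $U_t$. In particular it does not depend on $x$.

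\smallskip
\emph{Claim 2. We have $|A_0|=|A_1|=\ell$, and the set of neighbours of each point of $B_t$ is $B_{t+1}$.}

Suppose that $z\in A_s$ has a neighbour in $X_t$. By Claim~1, $z$ has $\ell$ neighbours in $A_t$, and any of these has $\ell$ neighbours in $A_s$. The latter are adjacent to all of $U_t$, again by Claim~1. For $u\in U_t$, the map $\varphi_u$ therefore sends $\ell$ points of $F$ onto $U_{s+1}$. Since $\varphi_u(u)\in U_{t+1}$, we must have $s\neq t$.

So every point of $A_s$ has all its neighbours in $X_{s+1}$ and is adjacent to all of $U_{s+1}$. For $u\in U_{s+1}$ this gives $\varphi_u(A_s)\subseteq U_{s+1}$, whence $|A_s|\leq\ell$. As $F$ is not $G$-invariant, some $A_s$ is non-empty, and the previous paragraph yields $|A_0|=|A_1|=\ell$. The claim follows for the points of $A_t$.

Now let $u\in U_t$. Its neighbours in $F$ are the points of $A_{t+1}$, and $\varphi_u(A_{t+1})=U_t$. Hence $\varphi_u(U_{t+1})\subseteq X_t\setminus U_t\subseteq F$. Moreover $\varphi_u^{-1}(U_{t+1})$ lies in $X_t$ and avoids $F$, so it equals $U_t$. Thus the neighbours of $u$ in $U$ are the points of $U_{t+1}$.

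\smallskip
\emph{Claim 3. We have $X=B_0\cup B_1$, and hence $n=4\ell$.}

The set $B_0\cup B_1$ consists of the non-isolated vertices. By transitivity, it suffices to show that $x\cdot y$ is non-isolated for all $x\in X$ and $y\in B_t$. If $x$ and $y$ are adjacent, then $(x\cdot y)\cdot T(x)=T(y\cdot x)$ and $\delta\circ T=\delta$ show that $x\cdot y$ is adjacent to $T(x)$. If they are not adjacent and $y\in U$, then $x\cdot y\in U$.

There remains the case $y\in A_t$ and $x\notin B_{t+1}$, in which $x\cdot y\in F$. Take $z\in A_{t+1}$, so that $z\cdot y\in U_t$. If $z\cdot x\notin B_{t+1}$, then
\[
(x\cdot z)\cdot(x\cdot y)=(z\cdot x)\cdot(z\cdot y)\in U,
\]
and $x\cdot y$ is non-isolated. The condition $z\cdot x\notin B_{t+1}$ certainly holds when $x\in X_t$. This settles all pairs with $c(x)=c(y)$, for both values of $t$. In particular $\varphi_z(B_{t+1})=B_{t+1}$, so the condition holds for every $x\notin B_{t+1}$.

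\smallskip
\emph{Claim 4. The number $\ell$ is odd.}

For $x\in A_0$, Claim~1 shows that $\varphi_x^2=\varphi_{2x}$ restricts to an $\ell$-cycle $\rho$ on $A_1$. Let $z\in A_1$. Since $(2x)\cdot z\in F$, formula~\eqref{eq:fixed} gives $(2\varphi_z^j(x))\cdot z=(2x)\cdot z$ for all $j$. The points $\varphi_z^j(x)$ include all of $A_0$, so $\rho$ does not depend on $x$.

Fix $u\in U_1$, $u_0\in U_0$ and $z_0\in A_1$. Define $i,i'\colon A_0\to\Z/\ell$ by
\[
x\cdot\rho^{i(x)}(z_0)=u,\qquad z_0\cdot x=T^{2i'(x)}(u_0).
\]
The map $i$ is injective by the last assertion of Claim~1, and $i'$ is injective because $\varphi_{z_0}$ is. Applying~\eqref{eq:fixed} to the fixed point $x$, we get
\[
u\cdot x=\varphi_x^{2i(x)+1}(z_0)\cdot x=T^{2i(x)+1}(z_0\cdot x)=T^{2(i(x)+i'(x))+1}(u_0).
\]
So $i+i'$ is injective too, and all three maps are bijections. We finish with Euler's parity argument for cyclic Latin squares. Summing over $A_0$ gives $2\binom\ell2\equiv\binom\ell2\bmod\ell$, which forces $\ell$ to be odd.

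\smallskip
By Claims 2 and 3, $\delta(x\cdot y)=\delta(y)+c(x)+c(y)$. Thus $(c,\delta)\colon X\to Z_1$ is a homomorphism with fibres of size $\ell$. It is an isomorphism if $\ell=1$.
\end{proof}

\begin{thm}
\label{thm:cycle}
Let $X$ be a cycle set of size $n$ whose diagonal is a $k$-cycle, where $2\leq k\leq n$. Then $X$ is indecomposable if and only if $k=n$ or $X\cong Z_1$.
\end{thm}

\begin{proof}
Each cycle of $T$ lies in a $G$-orbit, so $X$ is indecomposable if $k=n$; this is~\cite[Theorem 3.5]{RV}. The case of $Z_1$ is Example~\ref{exa:four}. Conversely, assume that $X$ is indecomposable and $k<n$. Let $U$ be the set of points moved by $T$, and let $F=X\setminus U$. We use the data fixed before Lemma~\ref{lem:S}.

\smallskip
\emph{Step 1. The size $n$ is a power of $p$.}
By~\eqref{eq:fixed}, the $P$-orbit of a point of $F$ is $T$-invariant. Every $P$-orbit meets $S\subseteq U$, by Lemma~\ref{lem:S}. So this orbit contains $U$ and is the only $P$-orbit. Hence $n$ is a power of $p$.

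In particular $F$ is not $P$-invariant. Fix $x\in X$ and $z\in F$ with $x_p\cdot z\in U$, and let $Y=\{\varphi_z^j(x):0\leq j<k\}$. By~\eqref{eq:fixed},
\begin{equation}
\label{eq:Y}
\text{the map }Y\to U,\quad y\mapsto y_p\cdot z,\quad\text{is bijective.}
\end{equation}

\smallskip
\emph{Step 2. All the $\overline\varphi_{y_{p'}}$ with $y\in X$ equal one element $\alpha$, and $\overline P=E$.}
Let $K$ be the preimage of $E$ in $G$. It is transitive on $X$. Since $n$ is a power of $p$, its Sylow subgroup $K\cap P$ is transitive as well. Lemma~\ref{lem:coprime} gives $\varphi_{y_{p'}}\varphi_{x_{p'}}^{-1}\in K\cap Q\subseteq N$ for all $y\in X$. This is the first assertion, and it implies $\overline G=\overline P\langle\alpha\rangle$.

For $b\in M_p$, expanding $\varphi_{b+x_{p'}}$ in two ways gives $\alpha\overline\varphi_b=\overline\varphi_{x_{p'}\cdot b}\,\alpha$. Hence $\overline P$ is normal in $\overline G$. Its centre is a non-trivial normal subgroup of $\overline G$, so it is transitive on $V$. It follows that $\overline P$ is regular, and $\overline P=E$.

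\smallskip
Write $E$ additively, and put $\beta(a)=\overline\varphi_a\in E$ for $a\in M_p$. Then $\beta(a+b)=\beta(a)+\beta(a\cdot b)$. If $y\in F$, then $\varphi_{y_p}$ fixes $y$. As $E$ is regular, we get
\begin{equation}
\label{eq:F}
\beta(y_p)=0\quad\text{and}\quad\overline\varphi_y=\alpha\qquad\text{for all }y\in F.
\end{equation}

\smallskip
\emph{Step 3. There is $w\in M_p$ such that $\beta(w)\neq0$ and $\beta(w\cdot a)=\beta(a)$ for all $a\in M_p$.}
The set
\[
I=\{b\in M_p:\beta(g(b))=0\text{ for all }g\in P\}
\]
is a proper $P$-invariant subgroup of $M_p$, and $\beta$ is constant on its cosets. The $p$-group $P$ fixes a non-zero element $w+I$ of the $p$-group $M_p/I$. Then $\beta(a\cdot w)=\beta(w)$ for all $a\in M_p$, and this value is non-zero because $w\notin I$. The identity $\beta(w)+\beta(w\cdot a)=\beta(a)+\beta(a\cdot w)$ completes the step.

\smallskip
\emph{Step 4. The element $\alpha$ is trivial.}
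Suppose not. By~\eqref{eq:F}, $\alpha$ fixes the $N$-orbit $B$ of $z$. Hence $|V|\geq3$, and $\alpha$ does not centralize the transitive group $E$. The centralizer of $\alpha$ in $E$ is normal in $\overline G$, so it is trivial by minimality of $E$. Since $E$ is regular, $B$ is the only point of $V$ fixed by $\alpha$. Now~\eqref{eq:F} gives $F\subseteq B$, and so
\[
|Y|=k\geq n-|B|>|B|.
\]
As $\varphi_z$ preserves $B$, the set $Y$ is either contained in $B$ or disjoint from it. Therefore $Y=X\setminus B=U$. By~\eqref{eq:Y}, $\beta(y_p)\neq0$ for every $y\notin B$. However, $y=w\cdot z$ lies outside $B$ and has $\beta(y_p)=\beta(z_p)=0$, by Step~3. This is a contradiction.

\smallskip
\emph{Step 5. Reduction to Lemma~\ref{lem:two}.}
Now $Q\subseteq N$, and $\overline G=E$ has order $p$ by minimality. We may thus identify $\beta$ with $\chi$. Put $\delta(y)=\chi(y_p)$. Then $\delta$ vanishes on $F$, and $c(y\cdot y')=c(y')+\delta(y)$ for all $y,y'\in X$.

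The set $S$ is invariant under $T_p$ and under $Q$. Since $T(y)=(y_p\cdot y_{p'})\cdot T_p(y)$, it is $T$-invariant, so $S=U$. By Step~3, $\varphi_w$ preserves $S$ and $\delta$ and shifts $c$ by a non-zero constant. Hence it permutes the $p$ sets $U_t=U\cap c^{-1}(t)$ cyclically, and each has size $k/p$.

As $\delta(z)=0$, the map $c$ takes a single value $t$ on $Y$. By~\eqref{eq:Y}, $\delta(y)=c(y_p\cdot z)-c(z)$ is non-zero for exactly $k-k/p$ elements $y\in Y$. All of these lie in $U_t$, so $k-k/p\leq k/p$. Hence $p=2$ and $\delta=1$ on $U_t$. Applying $\varphi_w$, we see that $\delta$ is the indicator function of $U$.

Lemma~\ref{lem:two} now gives $n=4\ell$ with $\ell$ odd. By Step~1, $\ell=1$, and so $X\cong Z_1$.
\end{proof}

In particular, apart from $Z_1$, the arithmetic hypotheses of~\cite[Theorem 3.13]{RV} are unnecessary. We also obtain complete answers to~\cite[Questions 3.18 and 3.19]{RV}.

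\begin{cor}
Let $X$ be an indecomposable cycle set whose diagonal is a cycle of prime length $q$. Then either $X\cong\Z/q$ with $x\cdot y=y+1$, or $q=2$ and $X\cong Z_1$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cycle}, either $X\cong Z_1$ or $|X|=q$. The stated cycle set on $\Z/q$ is the only indecomposable one of size $q$, by~\cite[Theorem 2.13]{ESS}.
\end{proof}

We finally show that the bound in Corollary~\ref{cor:few} cannot be replaced by a linear one. The construction is modelled on Ambainis's iteration of a Boolean function of degree two in four variables~\cite{A}. Exponents in $\Z/2$ are read as the integers $0$ and $1$.

\begin{pro}
\label{pro:step}
Let $Z$ be an indecomposable cycle set such that
\begin{enumerate}
\item $\varphi_{z\cdot z}\varphi_z=\id$ for all $z\in Z$, and
\item $z_0\cdot w_0=w_0$ for some distinct $z_0,w_0\in Z$.
\end{enumerate}
Then $Z'=Z\times\Z/2\times\Z/2$ with
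\[
(z,i,s)\cdot(w,j,t)=
\begin{cases}
(\varphi_z^s(w),\;j,\;t+i+j)&\text{if }z=w,\\
(\varphi_z^s(w),\;j+s,\;t)&\text{if }z\neq w,
\end{cases}
\]
is an indecomposable cycle set satisfying \textup{(1)} and \textup{(2)}. Its diagonal moves exactly twice as many points as that of $Z$.
\end{pro}

\begin{proof}
The left multiplications are clearly bijective. Let $x=(z,i,s)$ and $x'=(z',i',s')$. We must show that $\varphi_{x\cdot x'}\varphi_x$ is symmetric in $x$ and $x'$.

Suppose that $z\neq z'$. Then $x\cdot x'=(\varphi_z^s(z'),i'+s,s')$. The permutation $g=\varphi_{\varphi_z^s(z')}^{s'}\varphi_z^s$ of $Z$ is symmetric in $x$ and $x'$: this is~\eqref{eq:cs} if $s=s'=1$, and is immediate otherwise. We find the symmetric expression
\[
\varphi_{x\cdot x'}\varphi_x(w,j,t)=
\begin{cases}
(g(w),\;j+s',\;t+i+j)&\text{if }w=z,\\
(g(w),\;j+s,\;t+i'+j)&\text{if }w=z',\\
(g(w),\;j+s+s',\;t)&\text{otherwise.}
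\end{cases}
\]

Suppose that $z=z'$. Then $x\cdot x'=(\varphi_z^s(z),i',s'+i+i')$. Put $\epsilon=s+s'+i+i'\in\Z/2$. Using (1), we find
\[
\varphi_{x\cdot x'}\varphi_x(w,j,t)=
\begin{cases}
(\varphi_z^\epsilon(w),\;j,\;t+i+i')&\text{if }w=z,\\
(\varphi_z^\epsilon(w),\;j+\epsilon,\;t)&\text{otherwise.}
\end{cases}
\]
This is again symmetric, and it is the identity when $x=x'$. So $Z'$ is a cycle set satisfying (1). It satisfies (2) because $(z,0,0)$ fixes $(w,j,t)$ whenever $z\neq w$.

The elements $(z,0,1)$ act on the first coordinate as $\varphi_z$. Since $Z$ is indecomposable, every orbit of the permutation group of $Z'$ meets the fibre $\{w_0\}\times\Z/2\times\Z/2$. This fibre lies in a single orbit, because
\begin{align*}
(z_0,0,1)\cdot(w_0,j,t)&=(w_0,j+1,t),\\
(w_0,j+1,0)\cdot(w_0,j,t)&=(w_0,j,t+1).
\end{align*}
Hence $Z'$ is indecomposable. Its diagonal is $(z,i,s)\mapsto(\varphi_z^s(z),i,s)$, which moves $(z,i,s)$ exactly when $s=1$ and $z\cdot z\neq z$.
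\end{proof}

\begin{thm}
\label{thm:examples}
For every $k\geq1$ there is an indecomposable cycle set $Z_k$ of size $4^k$ whose diagonal moves exactly $2^k$ points. In particular, there is no constant $\theta<1$ such that more than $\theta|X|$ fixed points of the diagonal force every sufficiently large cycle set $X$ to be decomposable.
\end{thm}

\begin{proof}
The cycle set $Z_1$ satisfies (1) by the formula in Example~\ref{exa:four} with $x=x'$. It satisfies (2) because $(0,0)\cdot(0,1)=(0,1)$. Define $Z_{k+1}=Z_k'$ by Proposition~\ref{pro:step}.
\end{proof}

\begin{exa}
The indecomposable cycle set $Z_2$ has $16$ elements. Its diagonal is a product of two disjoint transpositions, so it fixes $12$ points. This is a counterexample to the statement suggested after~\cite[Question 3.17]{RV}.
\end{exa}

For $n\geq2$, let $\mu(n)$ be the least number of points moved by the diagonal of an indecomposable cycle set of size at least $n$. Theorems~\ref{thm:few} and~\ref{thm:examples} give
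\[
(4n/\pi^2)^{1/3}\leq\mu(n)<2\sqrt n.
\]
We do not know the exact order of growth.

\begin{question}
Let $X$ be an indecomposable cycle set of size $n>1$. Must its diagonal move at least $\sqrt n$ points?
\end{question}

By Theorems~\ref{thm:few} and~\ref{thm:cycle}, the diagonal of a counterexample would move at least four points.

\begin{thebibliography}{99}

\bibitem{A}
A.~Ambainis.
Polynomial degree vs.\ quantum query complexity.
\emph{J. Comput. System Sci.}, 72:220--238, 2006.

\bibitem{ABK}
A.~Anshu, S.~Ben-David, and S.~Kundu.
On query-to-communication lifting for adversary bounds.
In \emph{36th Computational Complexity Conference}, 2021. arXiv:2012.03415.

\bibitem{CMS}
S.~Camp-Mora and R.~Sastriques.
A criterion for decomposability in QYBE.
\emph{Int. Math. Res. Not. IMRN}, 2023.

\bibitem{CK}
M.~Castelli and A.~Kanrar.
On indecomposable involutive solutions to the Yang--Baxter equation whose squaring map is a $p$-cycle.
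arXiv:2508.01613.

\bibitem{CJO}
F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
Braces and the Yang--Baxter equation.
\emph{Comm. Math. Phys.}, 327:101--116, 2014.

\bibitem{D}
C.~Dietzel.
Endocabling of involutive solutions to the Yang--Baxter equation, with an application to solutions whose diagonal is a cyclic permutation.
arXiv:2504.14339.

\bibitem{Dr}
V.~G. Drinfeld.
On some unsolved problems in quantum group theory.
In \emph{Quantum groups}, Lecture Notes in Math. 1510, pages 1--8. Springer, 1992.

\bibitem{ESS}
P.~Etingof, T.~Schedler, and A.~Soloviev.
Set-theoretical solutions to the quantum Yang--Baxter equation.
\emph{Duke Math. J.}, 100:169--209, 1999.

\bibitem{GV}
T.~Gateva-Ivanova and M.~Van den Bergh.
Semigroups of $I$-type.
\emph{J. Algebra}, 206:97--112, 1998.

\bibitem{LRV}
V.~Lebed, S.~Ram\'irez, and L.~Vendramin.
Involutive Yang--Baxter: cabling, decomposability, and Dehornoy class.
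\emph{Rev. Mat. Iberoam.}, 40:623--635, 2024.

\bibitem{NS}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Comput. Complexity}, 4:301--313, 1994.

\bibitem{RV}
S.~Ram\'irez and L.~Vendramin.
Decomposition theorems for involutive solutions to the Yang--Baxter equation.
\emph{Int. Math. Res. Not. IMRN}, 2022. arXiv:2101.04239.

\bibitem{R1}
W.~Rump.
A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation.
\emph{Adv. Math.}, 193:40--55, 2005.

\bibitem{R2}
W.~Rump.
Braces, radical rings, and the quantum Yang--Baxter equation.
\emph{J. Algebra}, 307:153--170, 2007.

\end{thebibliography}

\end{document}
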